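\documentclass{amsart}
\usepackage{amssymb}

\title[Reductive group actions on affine three-space]{Weights, Plane Sections, and
Linearization of Reductive Group Actions on $\mathbb A^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\name}[1]{\textsc{#1\/}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\Cst}{{{\mathbb C}^*}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\begin{abstract}
Kraft and Russell showed that an infinite reductive group acting faithfully on
$\AA^3$ acts linearly in suitable coordinates. They deduced this from the known cases
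of actions on $\AA^2$ and of $\Cst$-actions on $\AA^3$ by means of Luna's Slice
Theorem, the Kraft--Schwarz theory of one-dimensional quotients, and an equivariant
version of Sathaye's Theorem. We give an elementary deduction which needs none of these
tools. The essential case is settled by one triangular change of coordinates in a
plane. We also include a brief proof of their Generic Equivalence Theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Linearization}
Except in the last section we work over $\CC$. Reductive groups need not be connected.
An action on $\AA^n$ is {\it linearizable\/} if it becomes linear after a polynomial
change of coordinates. Equivalently, the coordinate ring is generated by a stable
subspace of dimension at most $n$. Our aim is a simple proof of the following result of
\name{Kraft} and \name{Russell} \cite{KR14}.

\begin{thm}\label{main.thm}
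Let $G$ be an infinite reductive group acting faithfully on $\AA^3$. Then the action is
linearizable.
\end{thm}

Two older theorems are the starting point, both in \cite{KR14} and here.
\begin{enumerate}
\item[(A)] {\it Every action of a reductive group on $\AA^n$, $n\le 2$, is
linearizable\/} (\cite{Kam79}, based on \cite{vdK53}).
\item[(B)] {\it Every action of $\Cst$ on $\AA^3$ is linearizable\/} (\cite{KKMLR97}
and the papers summarized there).
\end{enumerate}
We do not reprove them, and (B) in particular is deep. Any proof of
Theorem~\ref{main.thm} has to include or to quote both: (B) is a special case, and (A)
for a group $H$ follows by letting $H\times\Cst$ act on $\AA^2\times\AA^1$ and taking
$\Cst$-fixed points. The contribution of \cite{KR14} is the passage from $\Cst$ to an
arbitrary, possibly disconnected, group. We state it separately.

\begin{thm}\label{passage.thm}
Let a reductive group $G$ act faithfully on $\AA^3$. If the action of some closed
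subgroup isomorphic to $\Cst$ is linearizable, then so is the action of $G$.
\end{thm}

An infinite reductive group contains a copy of $\Cst$, so Theorem~\ref{main.thm} follows
from Theorem~\ref{passage.thm} and (B). This is our only use of (B). The proof of
Theorem~\ref{passage.thm} uses (A), complete reducibility, unique factorization, and
textbook facts on tori and highest weights.

\subsection{Earlier work and the idea of the proof}
Connected semisimple groups were treated by \name{Kraft-Popov} \cite{KP85} (see
\cite{Fre24} for another proof for $\SL_2$), and connected reductive groups by
\name{Popov} \cite{Pop01}. The only proof of the full theorem known to us is the one in
\cite{KR14}. For actions with a quotient of dimension at most one it appeals to
\name{Luna}'s Slice Theorem and to the memoir of \name{Kraft-Schwarz} \cite{KS92}. The
essential remaining case is that of $G^0\simeq\Cst$ acting on $x,y,z$ with weights
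$a\ge b>0>-c$. Here \name{Kraft} and \name{Russell} linearize the stabilizer $H$ of the
plane $z=1$ on this plane. To extend the coordinates across $z=0$ they apply, twice, an
inductive procedure in which every step relies on \name{Sathaye}'s work \cite{Sat83} on
polynomial rings over a discrete valuation ring.

We use the same plane and the same group $H$. By homogeneity, the only obstruction to
extending coordinates from this plane is a finite jet at the origin. This was noticed by
\name{Trushin} \cite[\S3]{Tru21} in a study of graded wild automorphisms. Our
observation is that the jet can be removed $H$-equivariantly by a single substitution
$u\mapsto u-p(v)$ (Lemma~\ref{plane.lem}). The other weights are easy
(section~\ref{normal.sec}). Finally, a look at a maximal torus replaces the Slice
Theorem and \cite{KS92} (section~\ref{general.sec}). None of the results mentioned in
this subsection is used in our proofs.

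\subsection{Generic equivalence}
The other principal result of \cite{KR14} is the Generic Equivalence Theorem. In
section~\ref{generic.sec}, which is independent of the rest, we note that a known
device shortens its proof to a few lines.

\subsection{Notation}
We put $R:=\CC[x,y,z]$ and $\NN:=\{0,1,2,\dots\}$, and write $\spn{\ }$ for the linear
span over $\CC$. All modules for algebraic groups are rational, hence unions of finite
dimensional submodules. For a reductive group every submodule therefore has a stable
complement.

\bigskip
\section{Equivariant choice of coordinates}

Fix integers $a\ge b>0$. Let $I_n\subset P:=\CC[x,y]$ be the ideal spanned by the
monomials $x^iy^j$ with $ai+bj\ge n$. The following lemma is the key to the proof.

\begin{lem}\label{plane.lem}
Let a reductive group $H$ act on the algebra $P$ and stabilize $I_a$ and $I_b$. Then
$P=\CC[u,v]$ where $u,v$ have the following properties.
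\begin{enumerate}
\item[(i)] The space $\spn{u,v}$ is $H$-stable. If $a>b$, then so are $\CC u$ and
$\CC v$.
\item[(ii)] For $n\in\{a,b\}$ the ideal $I_n$ is spanned by the $u^iv^j$ with
$ai+bj\ge n$.
\item[(iii)] If $h\in H$ and $\zeta\in\Cst$ satisfy $hx=\zeta^ax$ and $hy=\zeta^by$,
then $hu=\zeta^au$ and $hv=\zeta^bv$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $I_b=\mm:=(x,y)$ and $I_a=(x,y^r)$ where $r:=\lceil a/b\rceil$. By (A) the
algebra $P$ is generated by an $H$-stable subspace $V$ of dimension two. Projecting
along the $H$-stable decomposition $P=\CC\oplus\mm$ we can assume that $V\subset\mm$.
Then $V\to\mm/\mm^2$ is an isomorphism of $H$-modules. If $a=b$, any basis of $V$ will
do.

Let $a>b$, so that $r\ge2$. The class of $x$ spans the $H$-stable line
$(I_a+\mm^2)/\mm^2$. Hence $V$ has a basis $u_0,v$ of $H$-eigenvectors with
$u_0\equiv x \bmod \mm^2$. The element $v$ generates the maximal ideal of
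$P/I_a=\CC[y]/(y^r)$, and so
$$
P=I_a\oplus\spn{1,v,\dots,v^{r-1}}.
$$
Both summands are $H$-stable. Therefore the component $u=u_0-p(v)$ of $u_0$ in $I_a$ is
an eigenvector with the same character as $u_0$. We have $\CC[u,v]=\CC[u_0,v]=P$, and
(i) holds. Moreover $(u,v)=\mm$, and the inclusion $(u,v^r)\subset I_a$ is an equality
since both ideals have codimension $r$ in $P$. This gives (ii). Finally, the characters
of $u$ and $v$ are those of $(I_a+\mm^2)/\mm^2$ and $\mm/(I_a+\mm^2)$. These lines are
spanned by the classes of $x$ and $y$, which gives (iii).
\end{proof}

The next two lemmas are known, and we include direct proofs. The first is an easy case
of \cite[Proposition~1]{KK96}. The second says that equivariant vector bundles on a line
are trivial.

\begin{lem}\label{twovar.lem}
An action of a reductive group $G$ on $R$ which stabilizes $\spn{x,z}$ is linearizable.
\end{lem}

\begin{proof}
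Put $B:=\CC[x,z]$. For $g\in G$ we have $B[gy]=B[y]$, hence $gy\in\Cst y+B$. Thus
$B\oplus\CC y$ is $G$-stable. If $\CC y'$ is a stable complement of $B$ in it, then
$\spn{x,y',z}$ is stable and generates $R$.
\end{proof}

\begin{lem}\label{line.lem}
Let a reductive group $G$ act on $\CC[z]$ and stabilize $\CC z$. Let $M$ be a free
$\CC[z]$-module of rank $r$ which is also a $G$-module, with $g(fm)=(gf)(gm)$. Then $M$
is generated over $\CC[z]$ by a $G$-stable subspace of dimension at most $r$.
\end{lem}

\begin{proof}
Identify $M$ with $\CC[z]^r$ and set
$M_n:=\{m\mid \deg(gm)\le n\text{ for all }g\in G\}$. These are $G$-submodules with
union $M$, we have $M_{-1}=0$, and $zm\in M_n$ if and only if $m\in M_{n-1}$. For
$n\geq 0$ choose $G$-stable decompositions
$$
M_n=(M_{n-1}+zM_{n-1})\oplus W_n .
$$
Then $W:=\sum_n W_n$ generates $M$. An equation $w_0+\dots+w_n=zm$ with $w_i\in W_i$
forces $m\in M_{n-1}$ and hence $w_n=0$. So $W\cap zM=0$, and
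$\dim W\le\dim M/zM=r$.
\end{proof}

\bigskip
\section{Groups with a normal one-dimensional torus}\label{normal.sec}

Let $T=\Cst$ act faithfully and diagonally on $R$, and let
$R_n:=\{f\mid tf=t^nf \text{ for all } t\in T\}$ be the weight spaces. Denote by $J_+$
and $J_-$ the ideals generated by the $R_n$ with $n>0$ and $n<0$, respectively. They are
generated by the variables of positive, respectively negative, weight. An automorphism
of $R$ normalizing $T$ either centralizes $T$, and then preserves $J_+$, $J_-$ and all
$R_n$, or it inverts $T$, and then exchanges $J_+$ and $J_-$. Up to inverting $T$ and
permuting the variables, there are three possibilities for the weights of $x,y,z$:
\begin{enumerate}
\item[(a)] they are $a,0,-c$ with $a,c>0$;
\item[(b)] none of them is negative;
\item[(c)] they are $a,b,-c$ with $a\ge b>0$ and $c>0$.
\end{enumerate}
In case (a) we have $J_+=(x)$ and $J_-=(z)$, so the normalizer of $T$ permutes the lines
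$\CC x$ and $\CC z$. In cases (b) and (c) the ideals $J_+$ and $J_-$ have different
heights, so the normalizer of $T$ centralizes $T$.

\begin{prop}\label{normal.prop}
Let a reductive group $G$ act faithfully on $\AA^3$. If $G$ has a closed normal subgroup
$T\simeq\Cst$ whose action is linearizable, then the action of $G$ is linearizable.
\end{prop}

\begin{proof}
We diagonalize $T$ and go through the three cases.

(a) The space $\spn{x,z}$ is $G$-stable, and Lemma~\ref{twovar.lem} applies.

(b) The decomposition $R=R_0\oplus J_+$ is $G$-stable, $R_0$ is a polynomial ring in
$d\le2$ variables, and $M:=J_+/J_+^2$ is a free $R_0$-module of rank $3-d$. By (A) the
algebra $R_0$ is generated by a $G$-stable subspace $V$ of dimension $d$. The module $M$
is generated by a $G$-stable subspace of dimension at most $3-d$. This is trivial for
$d=0$, it is Lemma~\ref{line.lem} for $d=1$, and for $d=2$ it holds because a generator
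of $M$ is unique up to a scalar. Lift this subspace isomorphically to a $G$-stable
subspace $W\subset J_+$. Then $J_+=R_0W+J_+^2$, and $W$ is graded since it is
$T$-stable. Induction on $n$ gives $R_n\subset R_0[W]$. Hence $V\oplus W$ generates $R$.

(c) Since $J_-=(z)$ is $G$-stable, $gz=\chi(g)z$ for a character $\chi$ of $G$. Its
kernel $H$ is reductive and contains the group $\mu_c\subset T$ of $c$-th roots of
unity. We have $G=TH$, because $\chi(T)=\Cst$.

The group $H$ acts on $P=R/(z-1)=\CC[x,y]$, and the projection $\rho\colon R\to P$ is
$H$-equivariant. It maps the $H$-module $R_n$ isomorphically onto the span of the
monomials $x^iy^j$ with $ai+bj\in n+c\NN$. Consequently the ideals
$I_n=\sum_{k\ge n}\rho(R_k)$ are $H$-stable, and
$$
\rho(R_n)=\{f\in I_n\mid \zeta\cdot f=\zeta^nf\text{ for all }\zeta\in\mu_c\}.
$$
Take $u,v$ from Lemma~\ref{plane.lem}. By (ii) and (iii) we get
\begin{equation}\label{span.eq}
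\rho(R_n)=\spn{\,u^iv^j\mid ai+bj\in n+c\NN\,}\qquad\text{for }n\in\{a,b\}.
\end{equation}
In particular, $u=\rho(\tilde u)$ and $v=\rho(\tilde v)$ with $\tilde u\in R_a$ and
$\tilde v\in R_b$. Since $\rho$ is injective on each $R_n$, equation \eqref{span.eq}
shows that $R_a$ and $R_b$ are spanned by monomials $\tilde u^i\tilde v^jz^k$. As
$x\in R_a$ and $y\in R_b$, we obtain $R=\CC[\tilde u,\tilde v,z]$. The same injectivity
and (i) show that $\spn{\tilde u,\tilde v}$ is $H$-stable. It is also $T$-stable, and
so $\spn{\tilde u,\tilde v,z}$ is stable under $G=TH$.
\end{proof}

\begin{rem}
Together with (B), the proposition proves Theorem~\ref{main.thm} for $G^0\simeq\Cst$.
For all other groups the proof in \cite{KR14} consists in quoting the Slice Theorem and
\cite{KS92}. The next section serves only to remove these two quotations.
\end{rem}

\bigskip
\section{Linearization in the general case}\label{general.sec}

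We now prove Theorem~\ref{passage.thm}. The use of highest weight vectors and
factoriality in steps (c)--(e) is in the spirit of \cite{KP85}.

\begin{proof}
(a) Let $T\subset G$ be a maximal torus containing the given copy of $\Cst$. By
Proposition~\ref{normal.prop}, applied to the group $T$, we can assume that $T$ acts
diagonally. The Jacobian determinant is a character $\delta\colon G\to\Cst$. Let $D$ be
the diagonal torus of $\SL_3$. An automorphism normalizing $D$ preserves
$R^D=\CC[xyz]$ and fixes the origin, which is the only fixed point of $D$. So it
multiplies $xyz$ by a scalar. By unique factorization,
\begin{equation}\label{D.eq}
\text{the normalizer of $D$ permutes the lines $\CC x$, $\CC y$, $\CC z$.}
\end{equation}

(b) Assume that $G^0$ is not semisimple. Then the identity component $Z$ of its center
is a nontrivial subtorus of $T$, normal in $G$. If $\delta$ is trivial on $Z$, then
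$\dim Z=1$ or $Z=D$, and we conclude by Proposition~\ref{normal.prop} or by
\eqref{D.eq}. Otherwise choose a one-parameter subgroup $\lambda$ of $Z$ with
$\delta\circ\lambda\ne1$, and put $\lambda':=\prod_{g\in G/G^0}g\lambda g^{-1}$. Then
$\delta\circ\lambda'=(\delta\circ\lambda)^{[G:G^0]}\neq1$. So the image of $\lambda'$
is a one-dimensional subtorus of $T$, central in $G$, and
Proposition~\ref{normal.prop} applies.

(c) From now on $S:=G^0$ is semisimple. Then $\delta$ is trivial on $S$, so
$T\subset D$. Conjugacy of maximal tori gives $G=SN$ where $N:=N_G(T)$. If $\dim T=2$,
then $T=D$, and we put $X:=\{x,y,z\}$. If $\dim T=1$, some $s\in N\cap S$ inverts $T$,
so we are in case (a) of section~\ref{normal.sec}. Since $T\subset D$ acts faithfully,
the weights are $1,0,-1$, and we put $X:=\{x,z\}$. In both cases $N$ permutes the lines
$\CC\xi$, $\xi\in X$, and every $T$-eigenvector in $R$ is a monomial in $X$ times a
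$T$-invariant. Here $R^T=\CC[xyz]$ or $R^T=\CC[xz,y]$, respectively.

Let $U\subset S$ be a maximal unipotent subgroup normalized by $T$. The groups $U$ and
$S$ are connected and have no nontrivial characters. Hence, for either group, every
factor of a nonzero invariant in $R$ is invariant. This has two consequences.

First, since $R^U\cap R^T=R^S$, every highest weight vector of $R$ is a product of an
$S$-invariant and of $U$-invariant elements of $X$. Let $V$ be the $S$-module generated
by $X\cap R^U$. Then the $S$-stable subalgebra $R^S[V]$ contains all highest weight
vectors, and so
\begin{equation}\label{gen.eq}
R=R^S[V].
\end{equation}
Second, a $T$-invariant in the ideal $(X)$ is divisible by $x$, and $x\notin R^S$. Hence
\begin{equation}\label{inj.eq}
R^S\to R/(X)\text{ is injective.}
\end{equation}

(d) Let $\dim T=2$. Then $R^S=\CC$ by \eqref{inj.eq}, so $V$ generates $R$. The weights
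$\alpha_1,\alpha_2,\alpha_3$ of $x,y,z$ are $(1,0)$, $(0,1)$, $(-1,-1)$ in a basis of
the character lattice of $T$, and the Weyl group permutes them. The only other lattice
point of the triangle they span is $0$.

Let $E$ be the simple $S$-module generated by some $\xi\in X\cap R^U$. Its weights lie
in the convex hull of the Weyl group orbit of the highest weight, hence in this
triangle. A nontrivial simple module having the weight $0$ has a pair of opposite roots
among its weights, but no two of the $\alpha_i$ are opposite. So every weight of $E$ is
a vertex of the triangle, and is therefore conjugate to the highest weight. It follows
that $E$ is spanned by the translates of $\xi$ under $N\cap S$, so
$E\subset\spn{x,y,z}$. Thus $V\subset\spn{x,y,z}$, with equality since $V$ generates
$R$. This space is stable under $SN=G$.

(e) Let $\dim T=1$, so that $S$ is $\SL_2$ or $\PGL_2$. Choose $U$ such that the weight
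of $x$ is dominant. Then $z\notin R^U$, and $V\ne0$ by \eqref{gen.eq}. So $V$ is the
simple module with highest weight vector $x$. It contains $z\in\CC\, sx$. Being
generated by the $N$-stable space $\spn{x,z}$, it is $G$-stable. Its weights lie in
$\{1,0,-1\}$, so $\dim V\le 3$. If $V=\spn{x,z}$ we are done by
Lemma~\ref{twovar.lem}.

Otherwise $V=\spn{x,w,z}$ is the adjoint representation, with $w$ of weight zero. Then
$sw=-w$, and after scaling $w$ the element $q:=w^2-xz$ is $S$-invariant. It is nonzero
since $xz$ is not a square. Denote images in $R/(x,z)=\CC[y]$ by a bar. By
\eqref{inj.eq} we have $\bar w^2=\bar q\ne0$. As $s^2\in T$ and $s\bar w=-\bar w$, the
element $s$ induces a nontrivial involution of $\CC[y]$. After a translation of $y$
this involution is $y\mapsto-y$. So $\bar w$ is odd, the image $B$ of $R^S$ lies in
$\CC[y^2]$, and \eqref{gen.eq} gives
$$
\CC[y]=B[\bar w]=B+B\bar w .
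$$
Taking odd parts we find $y\in B\bar w$, hence $\bar w\in\Cst y$. Therefore
$\CC[\bar q]=\CC[y^2]=B$. Now \eqref{inj.eq} shows that $R^S=\CC[q]\subset\CC[V]$. By
\eqref{gen.eq} the three-dimensional $G$-stable space $V$ generates $R$.
\end{proof}

\bigskip
\section{Generic equivalence}\label{generic.sec}

The proof of the following theorem in \cite{KR14} embeds the function field of a model
of the base into $k$, specializes an isomorphism to a finite extension of that field,
and extends scalars again; see also \cite{Kal18}. These steps disappear if one uses an
isomorphism of fields in place of an embedding. This device is not new; see for instance
\name{Vial} \cite[Lemma~2.1]{Via13}.

\begin{thm}\label{generic.thm}
Suppose that the field $k$ is algebraically closed and has infinite transcendence degree
over its prime field. Let $X_1\to Y$ and $X_2\to Y$ be affine morphisms of $k$-varieties
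whose schematic fibers over each closed point are isomorphic. Then
$X_1\times_YY'\simeq X_2\times_YY'$ over $Y'$ for some dominant quasi-finite morphism
$Y'\to Y$. In characteristic zero this morphism can be chosen \'etale.
\end{thm}

\begin{proof}
Treating the components separately and shrinking them, we can assume that
$Y\subset\AA^m$ is closed and irreducible, and that $X_1,X_2$ are closed in
$Y\times\AA^n$. Choose finitely many generators for the ideals of $Y,X_1,X_2$, and let
$k_0\subset k$ be the field generated by their coefficients. Consider the following
property of a field extension $L/k_0$: {\it for every solution $y\in L^m$ of the
equations of $Y$, substituting $y$ into the equations of $X_1$ and of $X_2$ defines
isomorphic $L$-algebras.}

By assumption $k$ has this property. An algebraic closure $\Omega$ of $k(Y)$ has the
same infinite transcendence degree over $k_0$ as $k$. By \name{Steinitz}'s Theorem
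$\Omega\simeq k$ over $k_0$, so $\Omega$ has the property as well. Taking for $y$ the
coordinate functions of $Y$ we get an $\Omega$-isomorphism
$X_1\times_Y\Spec\Omega\simeq X_2\times_Y\Spec\Omega$. This isomorphism, its inverse and
the identities they satisfy involve finitely many elements of $\Omega$. Let
$B\subset\Omega$ be the $k[Y]$-algebra they generate. Then $X_1$ and $X_2$ become
isomorphic over $\Spec B$, whose function field is finite over $k(Y)$. On a dense open
set $Y'\subset\Spec B$ the map to $Y$ is quasi-finite, and \'etale if the characteristic
is zero.
\end{proof}

\begin{rem}
The preprint version of \cite{KR14} asserts an \'etale base change in every
characteristic. Its proof yields a morphism of finite degree, and this is how the theorem
is quoted in \cite{Kal18}. In characteristic $p>0$ one cannot ask for more, as a
classical family of cuspidal curves shows. Take a prime $\ell\ne p$, let $Y=\Spec k[t]$,
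and put
$$
X_1:=\{y^\ell=x^p-t\}\simeq\AA^2,\qquad X_2:=\{y^\ell=x^p\}\times Y .
$$
The closed fibers are isomorphic by a translation of $x$. But for $Y'\neq\emptyset$
\'etale over $Y$ the variety $X_1\times_YY'$ is smooth, whereas $X_2\times_YY'$ is
singular. Smooth projective examples of the same phenomenon are given in \cite{Poc21}.
\end{rem}

\bigskip
\end{document}
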